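\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Bb}{\overline{B}}
\newcommand{\mub}{\overline{\mu}}
\newcommand{\bh}{\hat{b}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The sharp regularity threshold for adiabatic invariance of the magnetic moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The magnetic moment of a charged particle is the prototype of Kruskal's adiabatic invariants. Proofs of its conservation differentiate the magnetic field, yet turbulent fields are rough on the scale of the gyroradius $\eps$. We determine how much regularity is needed. In every static, continuous, nowhere-vanishing magnetic field in three dimensions with $3/4$ of a derivative in $L^2$, the magnetic moment is conserved along most orbits as $\eps\to0$, and the limiting orbits obey the guiding center equations. Conversely, there is a field of H\"older class $C^{3/4}$, arbitrarily close to a uniform one, in which a fixed fraction of the particles change their magnetic moment by a fixed amount along a sequence $\eps\to0$. Both results come from a four-thirds law: fluctuations of root-mean-square size $\delta$ at the gyroradius scale change the magnetic moment at a mean rate of at most $C\delta^{4/3}$ per gyration, and this rate can be attained. For fields of class $C^\alpha$ with $3/4<\alpha<1$, the resulting error $\eps^{4\alpha/3-1}$ is optimal.
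\end{abstract}

\tableofcontents

\section{Introduction}

A charged particle in a strong magnetic field circles a field line, and the magnetic flux through its orbit stays nearly constant. This flux is proportional to the magnetic moment $\mu$. Mirror confinement, the theory of the radiation belts, and the guiding center and gyrokinetic models of plasma all depend on the conservation of $\mu$ \cite{Northrop}.

Kruskal \cite{Kruskal} traced this conservation law to a formal $U(1)$ symmetry, which is present in every smooth system whose limiting orbits are periodic. Burby, Hirvijoki and Leok \cite{BHL} found the same structure in nearly-periodic maps, and used it to build geometric integrators for guiding center motion. Both theories are expansions in derivatives of the data. They say nothing about a field that has structure on all scales down to the gyroradius, as turbulent fields do. The magnetic moment is seen to change in simulations of such fields \cite{Dalena,Lemoine}. The usual estimate of the change is quasilinear theory \cite{Jokipii}, which assumes that the Fourier phases of the field are random. One is left with a basic question: which magnetic fields have the magnetic moment as an adiabatic invariant?

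This article finds the exact regularity threshold, for static fields and ensembles of particles with bounded phase space density. Let $S(r)$ be the $L^2$ size of the increments of the field over distances up to $r$. We will show that $\mu$ is an adiabatic invariant whenever
\[
S(r)=o(r^{3/4}),
\]
provided only that the field is continuous and does not vanish. The condition holds in the Sobolev space $H^{3/4}$, and in $C^\alpha$ for $\alpha>3/4$. No symmetry, smallness or randomness is assumed, particles may bounce, and field lines need not be unique. We will also show that $o$ cannot be replaced by $O$, since the conclusion fails for a field of class $C^{3/4}$. In terms of a magnetic energy spectrum, the critical decay is $k^{-5/2}$. The situation resembles Onsager's threshold $1/3$ for energy conservation in ideal fluids \cite{CET}.

The exponent can be guessed as follows. Let $\delta$ be the size of the fluctuations at the gyroradius scale. In $\tau$ gyrations they change the magnetic moment of a typical particle by $\delta\tau^{1/2}$, because particles with different parallel velocities resonate with different parts of the field. This change shifts the phase of the particle relative to the field by $\delta\tau^{3/2}$. The estimate is therefore self-consistent up to $\tau=\delta^{-2/3}$, which is Dupree's resonance broadening time \cite{Dupree}. If the changes over successive intervals of that length were independent, $\mu$ would diffuse. If they all have the same sign, $\mu$ drifts by $\delta^{4/3}$ per gyration. There are $1/\eps$ gyrations in unit time, so this drift is negligible when $\delta\ll\eps^{3/4}$. Theorem \ref{thm:main} proves that no field moves $\mu$ faster. Theorem \ref{thm:example} exhibits fields that move it this fast.

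Section \ref{sec:background} recalls Kruskal's invariant and defines the fields and ensembles under study. Section \ref{sec:law} proves the four-thirds law and deduces the guiding center limit. Section \ref{sec:example} constructs the examples. Section \ref{sec:discussion} compares the results with earlier work and lists some remaining questions.

\subsection{Notational conventions}
We write $f\lesssim g$ or $f=O(g)$ when $|f|\le Cg$, and $f\asymp g$ when $f\lesssim g\lesssim f$. The dependence of the constants is specified in each section. Angle brackets $\langle\cdot\rangle$ denote the average over $\theta\in U(1)$, and $\avg_I$ denotes the average over an interval $I$ of length $|I|$. A function on phase space, evaluated along an orbit, is written as a function of time, as in $\mu(t)$.

\section{Kruskal's invariant and ensembles of orbits}\label{sec:background}

A static magnetic field does not change the speed of a particle, so we normalize the speed to one. The equations of motion and the magnetic moment are
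\begin{equation}\label{lorentz}
\dot x=v,\qquad \eps\,\dot v=v\times B(x),\qquad \mu(x,v)=\frac{|v\times B(x)|^2}{2|B(x)|^3},\qquad (x,v)\in\R^3\times S^2 .
\end{equation}
When $B=\nabla\times A$ is smooth and nowhere zero, the Lorentz equations in the time $t/\eps$ form a nearly-periodic Hamiltonian system with primitive $(A+\eps v)\cdot dx$. The limiting circle action rotates $v$ about $B(x)$. Kruskal's invariant is the integral of the primitive around an orbit of the formal symmetry, divided by $2\pi$; see \cite[Section 2]{BHL}. Its leading term is $\eps^2\mu$. For a rough field the formal symmetry is not defined. The loop integral still is, and we will use it.

\begin{definition}
Let $\mathcal U\subset\R^3$ be bounded and open. An \textbf{admissible field} is a continuous, nowhere-vanishing map $B:\overline{\mathcal U}\to\R^3$ with $\nabla\cdot B=0$ in the sense of distributions. Its modulus of continuity is denoted by $\varpi(r)$. Its \textbf{structure function} is
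\[
S(r)=\sup_{|h|\le r}\Big(\int_{\mathcal U\cap(\mathcal U-h)}|B(x+h)-B(x)|^2\,dx\Big)^{1/2}.
\]
\end{definition}

Solutions of \eqref{lorentz} in a continuous field need not be unique. The next definition covers every way of selecting them that respects Liouville's theorem.

\begin{definition}
Let $\mathcal C$ be a compact subset of $\mathcal U$. An \textbf{ensemble} in $\mathcal C$ with duration $T$ and density bound $\Lambda$ is a Borel measure of mass at most one on $C([0,T];\mathcal C\times S^2)$ such that
\begin{itemize}
\item almost every path solves \eqref{lorentz};
\item for each $t$, the distribution of $(x(t),v(t))$ is at most $\Lambda\,dx\,dv$.
\end{itemize}
Integration with respect to the ensemble is denoted by $\E$.
\end{definition}

\begin{proposition}\label{prop:ensembles}
Let $B$ be continuous on $\R^3$, and let $f_0$ be a bounded probability density with compact support in $\R^3\times S^2$. For all $\eps,T>0$ there is an ensemble with initial density $f_0$ and $\Lambda=\sup f_0$, in a compact set independent of $\eps$.
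\end{proposition}
\begin{proof}
For smooth $B$ the flow preserves $dx\,dv$, and the claim follows. In general, mollify $B$. The corresponding orbits are uniformly bounded and uniformly Lipschitz, so their laws have a weakly convergent subsequence. The density bound and the integral form of \eqref{lorentz} pass to the limit.
\end{proof}

\begin{remark}
Mass less than one is allowed so that we may discard orbits that leave $\mathcal C$, for instance those that approach a wall or a zero of $B$.
\end{remark}

\section{The four-thirds law}\label{sec:law}

\begin{theorem}[Four-thirds law]\label{thm:main}
Let $B$ be an admissible field, $\alpha\in(1/3,1]$ and $\Lambda>0$. There is a constant $C$, depending only on $\alpha$, $\Lambda$, $\min|B|$ and $\max|B|$, with the following property. Suppose that $\eps\le\delta\le1$, that
\begin{equation}\label{hyp}
S(r)\le\delta\,(r/\eps)^\alpha\qquad\text{for }0<r\le\eps,
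\end{equation}
and that $C\varpi(\eps)\le1$ and $C\eps^{1/3}\le\dist(\mathcal C,\partial\mathcal U)$. Then every ensemble in $\mathcal C$ with density bound $\Lambda$ and duration $T\ge\eps/\delta$ satisfies
\[
\E\sup_{0\le t\le T}|\mu(t)-\mu(0)|\le C\,\delta^{4/3}\,\frac{T}{\eps}+C\varpi(\eps).
\]
\end{theorem}

\begin{remark}
If $B\in C^\alpha$ with $3/4<\alpha\le1$ and $T\ge1$, we may take $\delta$ proportional to $\eps^\alpha$. The bound is then $O(T\eps^{4\alpha/3-1})$.
\end{remark}

The proof has three parts. We first replace $\mu$ by a loop integral whose time derivative has zero gyro-average, up to quadratic errors. We then prove square-root cancellation for this derivative on time intervals where the gyrophase is predictable. Finally, we show that the other intervals are rare, using the estimate that is being proved. Constants in this section depend only on the four quantities named in the theorem.

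\subsection{The action of a gyro-ring}

Until the end of the proof we measure lengths and times in units of $\eps$, keeping the names $B,\mathcal U,\mathcal C,T$. Thus $\dot v=v\times B(x)$, the density bound is $\Lambda\eps^3$, and $T\ge1/\delta$. We write $\varpi$ for the small number $\varpi(\eps)$. Let $\mathcal U'$ be the neighborhood of $\mathcal C$ of radius $\frac12\dist(\mathcal C,\partial\mathcal U)$, and put
\[
\|f\|^2=\eps^3\int_{\mathcal U'}|f|^2\,dx .
\]
Every point used below lies within $O(\delta^{-2/3})$ of $\mathcal C$, and hence in $\mathcal U'$.

Fix a smooth mollifier supported in the unit ball. For $K=1,2,4,\dots$, let $B^K$ be the mollification of $B$ at scale $1/K$. Set $\Bb=B^1$, and $B_K=B^K-B^{K/2}$ for $K\ge2$. Then $B=\Bb+\sum_{K\ge2}B_K$ uniformly. Convolution with a kernel of mean zero involves only increments of $B$, so \eqref{hyp} gives
\begin{equation}\label{LP}
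\|B-\Bb\|+\|\nabla^{j+1}\Bb\|\lesssim\delta,\qquad \|\nabla^jB_K\|\lesssim\delta K^{j-\alpha},\qquad 0\le j\le7 .
\end{equation}
These bounds also hold on a slightly larger set than $\mathcal U'$. Pointwise, $|B-\Bb|+|\nabla^{j+1}\Bb|\lesssim\varpi$. Define
\[
\beta=|\Bb|,\qquad \bh=\Bb/\beta,\qquad \kappa=\bh\times(\bh\cdot\nabla\bh).
\]
Since $\varpi$ is small, $\beta\ge1/r_0$ with $r_0=2/\min|B|$. Also $\|\nabla^j\kappa\|\lesssim\delta$ for $j\le7$. With $R=2+2r_0$, the local size of the fluctuations is
\[
\eta(x)=|B-\Bb|(x)+\sup_{|x'-x|\le R}\big(|\nabla\Bb|+|\nabla^2\Bb|\big)(x').
\]
We have $\eta\lesssim\varpi$. By \eqref{LP} and the Sobolev inequality on balls, $\|\eta\|\lesssim\delta$.

We attach a circle to each state $(x,v)$ by setting
\begin{gather*}
X_0=x-\frac{\bh(x)\times v}{\beta(x)},\qquad b=\bh(X_0),\qquad \Omega=\beta(X_0),\qquad u=b\cdot v,\\
\rho=\frac{b\times v}{\Omega},\qquad X=x-\rho,\qquad \rho_\theta=\cos\theta\,\rho+\sin\theta\,b\times\rho,\qquad \mub=\frac{1-u^2}{2\Omega}=\frac{\Omega|\rho|^2}{2}.
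\end{gather*}
The circle $\theta\mapsto X+\rho_\theta$ passes through $x$. Note that $v=ub-\Omega\,b\times\rho$, and that $X-X_0$ and $\mu-\mub$ are $O(\eta)$. Here and below, $\eta$ is evaluated at the particle position. Differentiating along an orbit and using $B(x)=\Omega b+O(\eta)$, we obtain
\begin{equation}\label{slow}
\begin{gathered}
\dot X_0=ub+O(\eta),\qquad \dot X=ub+O(\eta),\qquad \dot\rho_\theta=-\Omega\,b\times\rho_\theta+O(\eta),\\
|\dot b|+|\dot\Omega|+|\dot u|+|\dot{\mub}|\lesssim\eta .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:jac}
For each time $t$, each $\theta$ and each $\lambda\in[0,1]$, we have $\E|f(X+\lambda\rho_\theta)|^2\lesssim\|f\|^2$.
\end{lemma}
\begin{proof}
For fixed $v$, the map $x\mapsto X+\lambda\rho_\theta$ differs from the identity by a function that is bounded by $2r_0$ and has gradient $O(\varpi)$. It is therefore injective on $\mathcal C$, with Jacobian at least $1/2$. Apply the density bound and change variables.
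\end{proof}

In particular, $\E\,\eta_*(t)^2\lesssim\delta^2$ for every $t$, where
\[
\eta_*=\eta(x)+\big\langle|B-\Bb|(X+\rho_\theta)\big\rangle+\int_0^1\big\langle|B-\Bb|(X+\lambda\rho_\theta)\big\rangle\,d\lambda .
\]
Let $\Phi$ be the flux of the full field $B$, in the direction $b$, through the disc bounded by our circle. Kruskal's loop integral for this circle is
\[
J=\Omega|\rho|^2-\frac{\Phi}{2\pi}.
\]

\begin{definition}
An \textbf{elementary term} of frequency $K$ is a function of the form
\begin{equation}\label{elementary}
g=u^{1+l}\Big[P(\rho)f(X+\lambda\rho)-\big\langle P(\rho_\theta)f(X+\lambda\rho_\theta)\big\rangle\Big],
\end{equation}
where $l\in\{0,1\}$, $\lambda\in[0,1]$, $P$ is a monomial of degree at most two, and $f$ is a smooth function with $\|\nabla^jf\|\lesssim\delta K^{j-\alpha}$ for $0\le j\le7$.
\end{definition}

\begin{lemma}\label{lem:action}
We have $|J-\mub|\lesssim\eta_*$. Along every orbit,
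\[
\dot J=\sum_{K=1,2,4,\dots}g_K+O(\eta_*^2).
\]
The series converges uniformly, and each $g_K$ is a sum of boundedly many elementary terms of frequency $K$ and integrals of such terms over $\lambda\in[0,1]$.
\end{lemma}
\begin{proof}
The constant field $\Omega b$ has flux $2\pi\mub$ through the disc, which gives the first claim. Put $x_\theta=X+\rho_\theta$. Since $\nabla\cdot B=0$, the flux changes only through the motion of the boundary:
\[
\frac{\dot\Phi}{2\pi}=\big\langle B(x_\theta)\cdot\big(\dot x_\theta\times(b\times\rho_\theta)\big)\big\rangle .
\]
This is classical for smooth fields, and its time integral passes to uniform limits. Write $B(x_\theta)=\Omega b+\tilde B_\theta$, where $\langle|\tilde B_\theta|\rangle\lesssim\eta_*$. The first part contributes $\Omega\langle\dot x_\theta\cdot\rho_\theta\rangle=\frac12\Omega\frac{d}{dt}|\rho|^2$. By \eqref{slow}, $\dot x_\theta\times(b\times\rho_\theta)=-u\rho_\theta+O(\eta)$, so the second part contributes $-u\langle B(x_\theta)\cdot\rho_\theta\rangle+O(\eta_*^2)$. Using $\Omega^2|\rho|^2=1-u^2$, we find
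\[
\dot J=-\frac{u\dot u}{\Omega}+u\langle B(x_\theta)\cdot\rho_\theta\rangle+O(\eta_*^2).
\]
Next, $\dot u=\Omega\,B(x)\cdot\rho+\dot b\cdot v$. We have $\dot b\cdot b=0$ and $\dot b=u\,(\bh\cdot\nabla\bh)(X_0)+O(\eta^2)$. Hence $\dot b\cdot v=\Omega u\,\kappa(X)\cdot\rho+O(\eta^2)$, and
\[
\dot J=-u\Big[B(X+\rho)\cdot\rho-\big\langle B(X+\rho_\theta)\cdot\rho_\theta\big\rangle\Big]-u^2\kappa(X)\cdot\rho+O(\eta_*^2).
\]
Insert $B=\Bb+\sum B_K$. The piece $B_K$ gives $g_K$ for $K\ge2$. The term with $\kappa$ is a sum of elementary terms of frequency $1$ with $\lambda=0$, because $\langle\rho_\theta\rangle=0$. Finally, $\Bb(X)\cdot\rho_\theta=(\Bb(X)-\Bb(X_0))\cdot\rho_\theta=O(\eta^2)$, so
\[
\Bb(X+\rho_\theta)\cdot\rho_\theta=\int_0^1\rho_\theta\cdot\nabla\Bb(X+\lambda\rho_\theta)\cdot\rho_\theta\,d\lambda+O(\eta^2).
\]
This gives the rest of $g_1$.
\end{proof}

\subsection{Cancellation on coherent intervals}

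The source of cancellation is that the gyrophase accumulated along a field line depends monotonically on the initial parallel velocity. The next lemma expresses this fact. It needs no derivative of the field strength along the line.

\begin{lemma}\label{lem:osc}
Let $0<q\le1$, and let $\Sigma$ be a bounded interval containing $0$. Let $\beta_*$ be continuous on $\Sigma$, with $\beta_*(0)\asymp1$ and
\begin{equation}\label{flat}
|\beta_*(\sigma)/\beta_*(0)-1|\le q^2/100 .
\end{equation}
For $q/4\le|u_0|\le2q$, define
\[
\tilde u(\sigma)=\sgn(u_0)\Big(1-(1-u_0^2)\frac{\beta_*(\sigma)}{\beta_*(0)}\Big)^{1/2},\qquad \Theta(\sigma)=\int_0^\sigma\frac{\beta_*}{\tilde u}\,d\sigma' .
\]
Then $|\tilde u|\asymp q$. For every integer $n\ne0$ and every $h\in L^2(\Sigma)$,
\[
\int_{q/2<|u_0|\le q}\Big|\int_\Sigma h(\sigma)e^{in\Theta(\sigma)}\,d\sigma\Big|^2du_0\lesssim\frac{q^2}{|n|}\int_\Sigma|h|^2\,d\sigma .
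\]
\end{lemma}
\begin{proof}
The two signs of $u_0$ are treated alike, so let $u_0=q\omega$ with $\omega\in[1/4,2]$. Put $\Delta=\beta_*(\sigma)/\beta_*(0)-1$. Then
\[
q/\tilde u=\big(\omega^2(1+\Delta)-\Delta/q^2\big)^{-1/2},
\]
and the expression in parentheses exceeds $1/20$. It follows that $\Theta(\sigma)-\Theta(\sigma')=q^{-1}(\sigma-\sigma')F(\omega)$, where $\|F\|_{C^3}\lesssim1$ and $-F'\gtrsim1$, uniformly in $\sigma,\sigma'$. Insert a nonnegative smooth cutoff in $\omega$, supported in $(1/4,2)$ and equal to one on $[1/2,1]$, and expand the square. Two integrations by parts in $\omega$ bound the resulting kernel by $Cq(1+|n||\sigma-\sigma'|/q)^{-2}$. Schur's test completes the proof.
\end{proof}

For an orbit and an interval $I=[t_0,t_1]$, set
\begin{align*}
u_I&=\max_I|u|,\\
O_I&=\big(\avg_I|\mub-\mub(t_0)|^2\big)^{1/2}+|\mub(t_1)-\mub(t_0)|,\\
D_I&=|I|\Big(O_I+(\avg_I\eta^2)^{1/2}+\eta(t_0)+\eta(t_1)\Big).
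\end{align*}

\begin{definition}
The interval $I$ is \textbf{$K$-coherent} for the orbit if $D_I<c_0u_I^2/K$. The small constant $c_0>0$ is fixed in the next proof.
\end{definition}

\begin{proposition}[Square-root cancellation]\label{prop:sqrt}
Put $\delta_K=\delta K^{-\alpha}(\log 2K)^{1/2}$. If $I\subset[0,T]$ has length $\tau\in[1,\delta^{-2/3}]$, then
\[
\E\Big[\one_{\{I\text{ is $K$-coherent}\}}\;u_I^{-2}\,\Big|\int_Ig_K\,dt\Big|^2\Big]\lesssim\delta_K^2\,\tau .
\]
\end{proposition}
\begin{proof}
By Minkowski's inequality it suffices to treat one elementary term \eqref{elementary}. For every $t\in I$ we have $\int_Ig=\int_{t_0}^tg-\int_{t_1}^tg$. It therefore suffices to prove the bound with $|\int_Ig|^2$ replaced by $\avg_{t\in I}|\int_a^tg|^2$, where $a$ is either endpoint of $I$.

\emph{Step 1: comparison with a field line.} Let $y$ be any point with $|y-x(a)|\le1$. Let $\gamma_y$ be the integral curve of $\bh$ with $\gamma_y(0)=y$, and put $\beta_*=\beta\circ\gamma_y$. Set $u_0=\bh(y)\cdot v(a)$. If $u_0\neq0$, choose $q\in\{1,\frac12,\frac14,\dots\}$ with $q/2<|u_0|\le q$. Let $\Sigma=\Sigma(y,q)$ be the largest interval with $0\in\Sigma\subset[-2q\tau,2q\tau]$ on which \eqref{flat} holds, and define $\tilde u$ and $\Theta$ as in Lemma \ref{lem:osc}. Finally, put
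\[
\rho^0=\frac{\bh(y)\times v(a)}{\beta(y)},\qquad p^0=\big(x(a)-y-\rho^0,\ \rho^0+i\,\bh(y)\times\rho^0\big)\in\R^3\times\mathbb C^3 .
\]
All these objects depend on the orbit only through its state at time $a$.

Now suppose that $I$ is $K$-coherent. By \eqref{slow}, $|u(t)-u_0|\lesssim D_I\le c_0u_I^2$ on $I$. For small $c_0$, therefore, $u_0\ne0$ and $1/2\le u(t)/u_0\le2$. Define
\[
s(t)=\int_a^tu\,dt',\qquad Y(t)=X(t)-\gamma_y(s(t)).
\]
Initially $|Y|\le1+r_0$. As long as $|Y|\le2+r_0$, the point $\gamma_y(s(t))$ is within distance $R$ of $x(t)$, so
\[
|\dot Y|+\Big|\frac{d}{dt}\beta_*(s(t))\Big|+|\Omega-\beta_*(s(t))|\lesssim\eta .
\]
Since $\int_I\eta\le c_0u_I^2$, the bound on $Y$ persists throughout $I$, and $s(I)\subset\Sigma$.

The complex vector $Z=\rho+i\,b\times\rho$ satisfies $\dot Z=i\Omega Z+O(\eta)$ by \eqref{slow}. Put $Q=Ze^{-i\Theta(s(t))}$. Then
\[
\dot Q=i\beta_*(s)\big(1-u/\tilde u(s)\big)Q+O(\eta).
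\]
We have $1-u^2=2\mub(t)\Omega$ and $1-\tilde u^2=2\mub(a)\beta_*(s)+O(\eta(a))$. Moreover, $u$ and $\tilde u$ have the same sign, and both have size comparable to $u_I$. Hence $p=(Y,Q)$ obeys
\[
|\dot p|+|\dot u|\lesssim u_I^{-2}\big(|\mub(t)-\mub(a)|+\eta(t)+\eta(a)\big).
\]
Also $|p(a)-p^0|\lesssim\eta(a)$. If $c_0$ is small enough, coherence now gives
\begin{equation}\label{frozen}
\max_I|p-p^0|\le\frac1K,\qquad \tau\,\big(\avg_I(|\dot p|+|\dot u|)^2\big)^{1/2}\le\frac1K .
\end{equation}

\emph{Step 2: integration by parts.} Let $\chi$ be a smooth cutoff that equals one on the ball of radius $R$ and is supported in the ball of radius $R+1$. Put $f_\sigma(Y)=\chi(Y)f(\gamma_y(\sigma)+Y)$. Regarding $p=(Y,Q)$ as a free parameter, define
\begin{align*}
H(\sigma,\theta;p)&=P\big(\re(Qe^{i\theta})\big)\,f_\sigma\big(Y+\lambda\re(Qe^{i\theta})\big),\\
G(\sigma;p)&=\int_0^\sigma\Big[H(\sigma',\Theta(\sigma');p)-\big\langle H(\sigma',\theta;p)\big\rangle\Big]\,d\sigma',\\
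M(\sigma)&=\sup_{|p-p^0|\le1/K}\big(|G(\sigma;p)|+K^{-1}|\nabla_pG(\sigma;p)|\big).
\end{align*}
Since $\re(Ze^{-i\theta})=\rho_\theta$, on a coherent interval we have
\[
\frac{d}{dt}\big[u^lG(s(t);p(t))\big]=g+l\,\dot u\,G+u^l\,\nabla_pG\cdot\dot p .
\]
Integrate this identity, and use $G(0;p)=0$, \eqref{frozen} and the Cauchy--Schwarz inequality. The result is $|\int_a^tg|\le M(s(t))+(\avg_IM(s)^2)^{1/2}$. Since $|\dot s|\asymp u_I\asymp q$, we conclude that
\begin{equation}\label{pointwise}
\one_{\{I\text{ is $K$-coherent}\}}\,u_I^{-2}\avg_{t\in I}\Big|\int_a^tg\Big|^2\lesssim W(y,x(a),v(a)),\qquad W=\frac{1}{q^3\tau}\int_\Sigma M(\sigma)^2\,d\sigma .
\end{equation}
We set $W=0$ when $u_0=0$.

\emph{Step 3: integration over the state at time $a$.} Fix $y$, $q$ and $\sigma\in\Sigma$, and write $(x,v)$ for the state at time $a$. The Fourier transform of $G$ in $Y$ is
\[
\widehat G(\sigma;k,Q)=\sum_{n\ne0}c_n(k,Q)\,E_n(k),\qquad E_n(k)=\int_0^\sigma\widehat f_{\sigma'}(k)\,e^{in\Theta(\sigma')}\,d\sigma' .
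\]
Here the $c_n$ are the Fourier coefficients of $\theta\mapsto P(\re(Qe^{i\theta}))\exp(i\lambda k\cdot\re(Qe^{i\theta}))$. Put $w_n(k)=(1+n^2/(1+|k|)^2)^{-1}$. For bounded $Q$, Parseval's identity gives $\sum_nw_n^{-1}|\nabla_Q^jc_n|^2\lesssim(1+|k|)^{2j}$. Therefore
\[
|\nabla_Q^j\widehat G|^2\lesssim(1+|k|)^{2j}\sum_{n\ne0}w_n|E_n|^2,\qquad 0\le j\le6 .
\]
The Sobolev embedding $H^6\subset C^1$ on balls of radius $1/K$ in $\R^9$ gives
\[
M(\sigma)^2\lesssim K^9\sum_{j\le6}K^{-2j}\int_{|p-p^0|\le1/K}|\nabla_p^jG|^2\,dp .
\]
For fixed $v$, varying $x$ translates the first component of $p^0$ and changes nothing else. By Fubini's and Plancherel's theorems,
\[
\int M(\sigma)^2\,dx\lesssim\int(1+|k|/K)^{12}\sum_{n\ne0}w_n(k)\,|E_n(k)|^2\,dk .
\]
The right side depends on $v$ only through $u_0$, and the area measure on $S^2$ projects to $2\pi\,du_0$. Apply Lemma \ref{lem:osc} to each $E_n(k)$, and use
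\[
\sum_{n\ne0}\frac{w_n(k)}{|n|}\lesssim\log(2+|k|)\lesssim(1+|k|/K)^2\log2K .
\]
We obtain
\[
\iint_{q/2<|u_0|\le q}M(\sigma)^2\,dx\,dv\lesssim q^2\log 2K\int_{|\sigma'|\le2q\tau}\mathcal N(\gamma_y(\sigma'))\,d\sigma',
\]
where $\mathcal N(z)=\sum_{j\le7}K^{-2j}\int_{|Y|\le R+1}|\nabla^jf(z+Y)|^2\,dY$. Since $|\Sigma|\le4q\tau$, it follows that
\[
\iint W(y,x,v)\,dx\,dv\lesssim\log2K\sum_q\int_{|\sigma'|\le2q\tau}\mathcal N(\gamma_y(\sigma'))\,d\sigma' .
\]
The flow of $\bh$ preserves $\beta\,dy$, because $\Bb$ is divergence-free. Hence $\eps^3\int\mathcal N(\gamma_y(\sigma'))\,dy\lesssim\delta^2K^{-2\alpha}$, where $y$ ranges over the unit neighborhood of $\mathcal C$. Now average \eqref{pointwise} over the unit ball of permitted points $y$, and apply the density bound at time $a$. The expectation of the left side of \eqref{pointwise} is at most
\[
C\eps^3\iiint W\,dx\,dv\,dy\lesssim\delta_K^2\sum_qq\tau\lesssim\delta_K^2\tau .\qedhere
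\]
\end{proof}

\begin{remark}
The weight $u_I^{-2}$ takes care of bounce points. Coherence fails easily when $u_I$ is small, and the weight will compensate for this exactly.
\end{remark}

\subsection{Summation over scales}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau_*$ be the largest power of two with $\tau_*\le\delta^{-2/3}$. Call an interval \emph{dyadic} if it has the form $[j\tau,(j+1)\tau]\subset[0,T]$, with $j$ an integer and $\tau\in\{1,2,4,\dots,\tau_*\}$. The number
\[
\mathcal A=\max_{I\text{ dyadic}}\frac{\E\,O_I}{\delta|I|^{1/2}}
\]
is finite, and $\E D_I\lesssim(1+\mathcal A)\,\delta|I|^{3/2}$. Our first goal is to prove $\mathcal A\lesssim1$.

For dyadic $I$, define
\[
\xi_{K,I}=\begin{cases}\one_{\{I\text{ is $K$-coherent}\}}\,\big|\int_Ig_K\,dt\big|,&|I|\ge2,\\[2pt] \int_I|g_K|\,dt,&|I|=1.\end{cases}
\]
With the convention $0/0=0$, we have
\begin{equation}\label{xi}
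\E\big[u_I^{-2}\xi_{K,I}^2\big]\lesssim\delta_K^2|I| .
\end{equation}
For $|I|\ge2$ this is Proposition \ref{prop:sqrt}. For $|I|=1$ it follows from Lemma \ref{lem:jac} and the factor $u$ in \eqref{elementary}.

If $I$ is one half of a dyadic interval $I^+$, let $\mathcal B_{K,I}$ be the event that $I^+$ is not $K$-coherent. Otherwise let $\mathcal B_{K,I}$ be empty. Set
\[
\xi_I=\sum_K\xi_{K,I},\qquad \zeta_I=\sum_K\one_{\mathcal B_{K,I}}\,\xi_{K,I}.
\]
For each $K$ separately, bisect $I$ repeatedly, stopping at pieces that are $K$-coherent or have length one. This shows that
\begin{equation}\label{bisect}
\sum_K\Big|\int_Ig_K\,dt\Big|\le\xi_I+\sum_{I'\subsetneq I}\zeta_{I'},
\end{equation}
where $I'$ runs over dyadic intervals. Since $u_I\le1$ and $\sum_K\delta_K\lesssim\delta$, \eqref{xi} implies
\begin{equation}\label{xi2}
\E\,\xi_I^2\lesssim\delta^2|I| .
\end{equation}

On $\mathcal B_{K,I}$ we have $u_I^2\le u_{I^+}^2\le KD_{I^+}/c_0$. Fix $\nu$ with $1/3<\nu<\min(\alpha,1/2)$. Since $\min(1,z)^{1/2}\le z^\nu$ for $z\geq 0$,
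\[
\big(\E[u_I^2\one_{\mathcal B_{K,I}}]\big)^{1/2}\lesssim\big(K(1+\mathcal A)\,\delta|I|^{3/2}\big)^\nu .
\]
Combine this with \eqref{xi} by the Cauchy--Schwarz inequality. As $\sum_KK^\nu\delta_K\lesssim\delta$, we get
\[
\frac{\E\,\zeta_I}{|I|}\lesssim(1+\mathcal A)^\nu\,\delta^{1+\nu}\,|I|^{(3\nu-1)/2}.
\]
The exponent of $|I|$ is positive, so a sum over lengths is dominated by the largest one. For any interval $I_0$ and any $\tau\le\tau_*$, the inequality $\delta\tau^{3/2}\le1$ then yields
\begin{equation}\label{zeta}
\sum_{I\subset I_0,\ |I|\le\tau}\E\,\zeta_I\lesssim(1+\mathcal A)^\nu\,\delta\,\tau^{-1/2}\,|I_0| .
\end{equation}

Let $I_0=[t_0,t_1]$ be either a dyadic interval or $[0,T]$, and let $t\in I_0$. The interval $[t_0,\lfloor t\rfloor]$ is a union of non-overlapping dyadic intervals $I_i(t)$, among which each length smaller than $\tau_*$ occurs at most once. By Lemma \ref{lem:action}, \eqref{slow} and \eqref{bisect},
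\begin{equation}\label{master}
|\mub(t)-\mub(t_0)|\lesssim\Big[\sum_i\xi_{I_i(t)}+\eta_*(t_0)+\eta_*(\lfloor t\rfloor)+\int_{\lfloor t\rfloor}^t\eta\Big]+\Big[\sum_{I\subset I_0}\zeta_I+\int_{I_0}\eta_*^2\Big].
\end{equation}

First let $I_0$ be dyadic, of length $\tau$. For each $t$, the first bracket has mean square $O(\delta^2\tau)$, by \eqref{xi2} and a geometric sum. The second bracket does not depend on $t$. By \eqref{zeta} its mean is $O((1+\mathcal A)^\nu\delta\tau^{1/2}+\delta^2\tau)$. Hence $\E\,O_{I_0}\lesssim(1+\mathcal A)^\nu\delta\tau^{1/2}$. This says that $\mathcal A\lesssim(1+\mathcal A)^\nu$, and so $\mathcal A\lesssim1$.

Now let $I_0=[0,T]$, and take the supremum over $t$ in \eqref{master}. By \eqref{xi2} and \eqref{zeta}, the terms $\xi_I$ with $|I|=\tau_*$ and the second bracket together have mean $O(T\delta\tau_*^{-1/2})=O(T\delta^{4/3})$. For each smaller length $\tau$,
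\[
\E\max_{|I|=\tau}\xi_I\le\Big(\sum_{|I|=\tau}\E\,\xi_I^2\Big)^{1/2}\lesssim\delta\,T^{1/2}.
\]
The suprema of the other terms in the first bracket are bounded in the same way. Since $T\ge1/\delta$,
\[
\E\sup_{t\le T}|\mub(t)-\mub(0)|\lesssim T\delta^{4/3}+\delta\,T^{1/2}\log(2/\delta)\lesssim T\delta^{4/3}.
\]
It remains to recall that $|\mu-\mub|\lesssim\varpi$ and to restore the original units.
\end{proof}

\begin{corollary}[Adiabatic invariance and the guiding center limit]\label{cor:gc}
Let $B$ be an admissible field with $S(r)=o(r^{3/4})$. This holds, in particular, if $B$ is of class $H^{3/4}$ near $\overline{\mathcal U}$. For each small $\eps$ take an ensemble of mass one, with $\mathcal C$, $\Lambda$ and $T$ fixed. Then
\[
\lim_{\eps\to0}\E\sup_{t\le T}|\mu(t)-\mu(0)|=0 .
\]
Put $v_\parallel=v\cdot B/|B|$. Every sequence $\eps\to0$ has a subsequence along which the laws of the paths $(x,v_\parallel)$ converge weakly on $C([0,T];\R^4)$. Almost every path of the limit satisfies
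\begin{equation}\label{gc}
\dot x=v_\parallel\frac{B(x)}{|B(x)|},\qquad \frac12v_\parallel^2+\mu\,|B(x)|=\frac12,\qquad \mu\text{ constant}.
\end{equation}
In particular, a limiting path never enters the region where $2\mu|B|>1$.
\end{corollary}
\begin{proof}
The claim about $H^{3/4}$ follows from Plancherel's theorem and dominated convergence, after multiplying $B$ by a cutoff. Apply Theorem \ref{thm:main} with $\alpha=3/4$ and
\[
\delta=\max\Big(\eps^{7/8},\ \eps^{3/4}\sup_{r\le\eps}r^{-3/4}S(r)\Big).
\]
Then $\eps/\delta\to0$ and $\delta^{4/3}/\eps\to0$, which proves the first assertion.

The paths $x$ are $1$-Lipschitz, and $v_\parallel^2=1-2\mu(t)|B(x)|$. The oscillation of $v_\parallel^2$ over a time interval of length $r$ is therefore $O(\varpi(r)+\sup_t|\mu(t)-\mu(0)|)$. The oscillation of a continuous function on an interval is at most twice the square root of the oscillation of its square. Hence the laws are tight. By \eqref{slow}, every orbit satisfies the integral form of the first equation in \eqref{gc} with error $O(\eps+T\varpi(\eps))$. Both equations thus pass to the limit.
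\end{proof}

\section{Examples at and above the threshold}\label{sec:example}

Let $b_0=(1,0,1)/\sqrt2$ and $\mathcal Z=[0,1]^2\times[-1,0]\times S^2$. The auxiliary notation of Section \ref{sec:law} is no longer in force.

\begin{theorem}[Sharpness]\label{thm:example}
Let $3/4\le\alpha<1$. There are divergence-free fields $B$ on $\R^3$, arbitrarily close to $b_0$ in $C^\alpha$, with the following properties.
\begin{itemize}
\item $|B|=1$ everywhere, and $B=b_0$ outside the slab $0\le x_3\le1$.
\item There are $c>0$, a sequence $\eps_j\to0$, and sets $\mathcal Z_j\subset\mathcal Z$ of measure at least $c$, such that every solution of \eqref{lorentz} with $\eps=\eps_j$ that starts in $\mathcal Z_j$ satisfies
\[
\mu(3)-\mu(0)\ge c\,\eps_j^{4\alpha/3-1}.
\]
\end{itemize}
\end{theorem}

Apply Proposition \ref{prop:ensembles} to the uniform density on $\mathcal Z$. The case $\alpha=3/4$ then shows that Corollary \ref{cor:gc} is false under the hypothesis $S(r)=O(r^{3/4})$. The other cases show that the rate in Theorem \ref{thm:main} is optimal.

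\subsection{A slab of constant field strength}

Let $\mathcal R_\varphi$ be the rotation by $\varphi$ about $e_3$. For a continuous function $\varphi$ supported in $[0,1]$, the field
\begin{equation}\label{slab}
B(x)=\mathcal R_{\varphi(x_3)}b_0
\end{equation}
has unit length and is divergence-free. Suppose that $\varphi$ is smooth and $v_3>0$. Put $w=\mathcal R_{\varphi(x_3)}^{-1}v$, and use $\sigma=x_3/\eps$ as the independent variable. Then
\[
\frac{dw}{d\sigma}=\frac{w\times b_0}{w_3}-\eps\varphi'(\eps\sigma)\,e_3\times w .
\]
These are Hamilton's equations in the canonical pair $(w_1,w_2)$, with Hamiltonian $-u+\eps\varphi'(\eps\sigma)V$, where $u=b_0\cdot w$ and $V=(1-w_3^2)/2$.

For $u$ near $1$, the level curves of $u$ are ellipses of area $\pi(1-u^2)/\sqrt2$. The action variable is therefore $I=\mu/\sqrt2$. Put $k=\sqrt{1-u^2}/u$. In terms of the gyro-angle $\vartheta$ we have $w_3=u(1-k\cos\vartheta)/\sqrt2$, and $d\vartheta/d\sigma=1/w_3$ in the unperturbed motion. The angle conjugate to $I$ is therefore $\theta=\vartheta-k\sin\vartheta$. The Hamiltonian becomes
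\[
h(I)+\eps\varphi'(\eps\sigma)\sum_{l\in\mathbb Z}V_l(I)e^{il\theta},\qquad h=-u=-(1-2\sqrt2\,I)^{1/2},
\]
so $h'=\sqrt2/u$ and $h''=2/u^3$. Using $d\theta=(1-k\cos\vartheta)\,d\vartheta$, we compute
\begin{align*}
V_0&=\frac12-\frac{u^2}{4}\Big(1+\frac32k^2\Big)=\frac{1-\sqrt2\,I}{4},\\
V_1&=-\frac{u^2}{8\pi}\int_0^{2\pi}(1-k\cos\vartheta)^3\cos(\vartheta-k\sin\vartheta)\,d\vartheta=\frac k4+O(k^2).
\end{align*}
It will matter that $V_0'$ is a constant. Because of this, a slowly varying $\varphi$ shifts all gyrophases by the same amount.

Fix a small $I_*>0$ such that $V_1(I_*)\ne0$, and such that $w_3>1/2$ and $2\le h''\le3$ for $I$ near $I_*$. Put $\omega_*=h'(I_*)>\sqrt2$ and $h_2=h''(I_*)$.

\subsection{A train of chirped pulses}

We will choose $\varphi$ to be a sequence of pulses, each of which sweeps through a range of gyrofrequencies. A pulse kicks every particle in that range once. In suitable coordinates, the passage through one pulse will be close to the map
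\[
F_0=F_{\mathrm d}\circ F_{\mathrm k}\circ F_{\mathrm d},\qquad F_{\mathrm d}(q,p)=(q+\tfrac12h_2p,\ p),\qquad F_{\mathrm k}(q,p)=(q,\ p-h_2^{-1}\sin q).
\]
This map is conjugate to the standard map $q_{n+1}-2q_n+q_{n-1}=-\sin q_n$. The origin is an elliptic fixed point with multipliers $e^{\pm i\pi/3}$. Substituting $q_n=r\cos n\varrho+O(r^3)$ gives $2\cos\varrho=1+r^2/8+\cdots$, so the first Birkhoff coefficient is nonzero. We use the following standard consequence of KAM theory. In it, $\|\cdot\|_W$ is the supremum norm on the unit ball $W$ of $\mathbb C^2$.

\begin{proposition}[KAM \cite{SM,LGJV}]\label{prop:kam}
There are $\eta_0,C>0$ such that every real area-preserving map $F$, holomorphic on $W$ and with $\|F-F_0\|_W\le\eta_0$, has an invariant embedded circle $\Gamma_F:U(1)\to\R^2$ inside the disc of radius $1/2$. Any two such maps satisfy
\[
\|\Gamma_F-\Gamma_{F'}\|_{C^1}\le C\|F-F'\|_W .
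\]
\end{proposition}

Indeed, the twist theorem \cite{SM} gives small analytic invariant circles of $F_0$ with Diophantine rotation number and nonzero twist. Fix one. The existence theorem of \cite{LGJV} says that an approximately invariant circle of this kind lies near an invariant one, at a distance bounded by a multiple of the error. This produces $\Gamma_F$. Applying it again, to $\Gamma_F$ and the map $F'$, gives the Lipschitz bound, since the circle is locally unique up to a shift of its parameter \cite{LGJV}. For small $\eta_0$ the map $F$ is injective on the disc of radius $1/2$, so it also preserves the domain enclosed by $\Gamma_F$.

\begin{proposition}[Transport at one scale]\label{prop:pulse}
There are constants $c_1,C_1>0$ with the following property. Let $\varphi_0$ be smooth and supported in $[0,1]$. Let $L\ge C_1$, let $N$ be an integer with
\[
(1+\|\varphi_0\|_{C^2})\,L^{1/2}\le N\le c_1L,
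\]
and put $\eps=1/(NL)$. Then there is a smooth $\varphi_1$, supported in $[0,1]$, with $|\varphi_1|+\eps|\varphi_1'|\le C_1L^{-3/2}$, such that in the field \eqref{slab} with $\varphi=\varphi_0+\varphi_1$,
\[
\mu(3)-\mu(0)\ge c_1N/L
\]
for a set of initial data in $\mathcal Z$ of measure at least $c_1$.
\end{proposition}
\begin{proof}
Constants in this proof do not depend on $\varphi_0$, $L$ or $N$. We take $c_1\le1$. The hypothesis on $N$ gives $\eps(1+\|\varphi_0\|_{C^2})\le L^{-3/2}$.

\emph{Step 1: the pulses.} Divide $0\le\sigma\le NL$ into $N$ blocks of length $L$. In block $n=0,\dots,N-1$, use the local variable $s=\sigma/L-n-\frac12\in[-\frac12,\frac12]$. Fix a smooth cutoff $\zeta(s)$, supported in $(-\frac14,\frac14)$, with $\zeta(0)=1$. Define $A\in\mathbb C$ by
\begin{equation}\label{amp}
\sqrt{2\pi}\,e^{-i\pi/4}A\,\omega_*V_1(I_*)=-1/h_2 .
\end{equation}
Let $g\in(0,\frac14]$ be a small constant, to be fixed in Step 3. Set
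\begin{gather*}
\Psi(\sigma)=\omega_*\sigma+\frac{g\sigma^2}{2L^2}+V_0'\,\varphi_0(\eps\sigma),\qquad \psi=\Psi+\frac{Ls^2}{2},\\
\varphi_1(\eps\sigma)=L^{-3/2}\zeta(s)\re(iAe^{-i\psi}).
\end{gather*}
Then $\varphi_1$ is smooth, and
\[
\eps\varphi_1'(\eps\sigma)=L^{-3/2}\re(ae^{-i\psi})+O(L^{-3}),\qquad a=A\Big(\zeta\omega+\frac{i\zeta'}{L}\Big),\qquad \omega=\omega_*+\frac{g\sigma}{L^2}+s .
\]
The required bounds on $\varphi_1$ follow.

\emph{Step 2: removal of the nonresonant terms.} Work on a fixed complex neighborhood of the circle $I=I_*$, on which the Fourier series of $V$ converges exponentially and $|h'-\omega_*|<1/10$. For $l\ne1$, the divisors $d_l=lh'(I)-\omega$ satisfy $|d_l|\ge1/2$ on the support of $a$. Define
\[
\chi=L^{-3/2}\re\sum_{l\ne1}\frac{1}{id_l}\Big(a-\partial_\sigma\frac{a}{id_l}\Big)V_l\,e^{i(l\theta-\psi)}+\eps\varphi_0'(\eps\sigma)\sum_{l\ne0}\frac{V_l\,e^{il\theta}}{ilh'} .
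\]
Real and imaginary parts are always taken for real phase space variables and then extended holomorphically. Both $\chi$ and $\partial_\sigma\chi$ are $O(L^{-3/2})$. Each $\sigma$-derivative of $a$ or $d_l$ gains a factor $1/L$, so
\[
(\partial_\sigma+h'\partial_\theta)\chi=L^{-3/2}\re\sum_{l\ne1}aV_l\,e^{i(l\theta-\psi)}+\eps\varphi_0'\,(V-V_0)+O(L^{-3}).
\]
Make the canonical change of variables generated by $\tilde I\theta-\chi(\tilde I,\theta,\sigma)$, and drop the tildes. This change is $O(L^{-3/2})$-close to the identity, and equals the identity at $\sigma=0$ and $\sigma=NL$. On a smaller complex neighborhood, the new Hamiltonian is
\[
h(I)+\eps\varphi_0'(\eps\sigma)V_0(I)+L^{-3/2}\re\big(aV_1(I)e^{i(\theta-\psi)}\big)+O(L^{-3}).
\]

\emph{Step 3: the map across one block.} Let $\nu\in(2\pi/L)\mathbb Z$ with $|\nu|\le g$. Define a reference motion by
\[
h'(I_\nu(\sigma))=\omega_*+\nu+\frac{g\sigma}{L^2},\qquad \theta_\nu(\sigma)=\Psi(\sigma)+\nu\Big(\sigma-\frac L2\Big)-\frac{L\nu^2}{2}.
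\]
Since $L\nu\in2\pi\mathbb Z$, in every block we have $\theta_\nu-\psi=-L(s-\nu)^2/2$ modulo $2\pi$. Put $q=\theta-\theta_\nu$ and $p=L(I-I_\nu)$. With $I=I_\nu+p/L$, Hamilton's equations read
\begin{equation}\label{block}
\begin{aligned}
\frac{dq}{ds}&=L\big(h'(I)-h'(I_\nu)\big)+L^{-1/2}\re\big(aV_1'(I)\,e^{iq-iL(s-\nu)^2/2}\big)+O(L^{-2}),\\
\frac{dp}{ds}&=-\frac{g}{h''(I_\nu)}+L^{1/2}\im\big(aV_1(I)\,e^{iq-iL(s-\nu)^2/2}\big)+O(L^{-1}).
\end{aligned}
\end{equation}
Let $T_{\nu,n}$ be the map from $s=-\frac12$ to $s=\frac12$ defined by \eqref{block} in block $n$. Let $F_{\nu,n}$ be the corresponding map when the $O$-terms are dropped. Both systems are Hamiltonian, so both maps preserve area. The truncated system depends on $n$ only through the parameter $\lambda=n/L$, and is defined for all $\lambda\in[0,1]$.

To remove the large factor $L^{1/2}$, set
\[
E(s)=L^{1/2}\int_{-1/2}^saV_1(I_\nu)\,e^{-iL(s'-\nu)^2/2}\,ds',\qquad P=p-\im(Ee^{iq}).
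\]
Fresnel integrals are bounded, so an integration by parts shows that $E$ and $\partial_\lambda E$ are uniformly bounded. The second equation becomes
\[
\frac{dP}{ds}=-\frac{g}{h''(I_\nu)}+L^{1/2}\im\big(a\,[V_1(I)-V_1(I_\nu)]\,e^{iq-iL(s-\nu)^2/2}\big)-\re(Ee^{iq})\frac{dq}{ds}+O(L^{-1}).
\]
The second term on the right is $O(L^{-1/2})$. In the variables $(q,P)$, the truncated vector field and its first derivatives in $(q,P,\lambda)$ are thus uniformly bounded on bounded complex sets.

Now let $L\to\infty$ and $g\to0$. By stationary phase and \eqref{amp}, $E(s)$ tends to $0$ for $s<0$ and to $-1/h_2$ for $s>0$, uniformly in $\nu$ and $\lambda$. The vector field in $(q,P)$ therefore converges in $L^1(ds)$, uniformly on bounded complex sets. In the limiting system $dq/ds=h_2p$, and $p$ is constant except for a jump by $-h_2^{-1}\sin q$ at $s=0$. Its solutions exist for all complex data, and its block map is $F_0$. By Gronwall's inequality we can fix $g$ so that, for all large $L$,
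\begin{equation}\label{close}
\|F_{\nu,n}-F_0\|_W\le\eta_0,\qquad \|F_{\nu,n+1}-F_{\nu,n}\|_W+\|T_{\nu,n}-F_{\nu,n}\|_W\lesssim1/L .
\end{equation}
Solutions that start in $W$ stay bounded throughout the block.

\emph{Step 4: most trapped particles stay trapped.} Let $\mathcal D_{\nu,n}$ be the invariant domain of $F_{\nu,n}$ given by Proposition \ref{prop:kam}. These domains have area bounded below and perimeter bounded above. By \eqref{close} and Proposition \ref{prop:kam}, the set $T_{\nu,n}(\mathcal D_{\nu,n})$ lies within distance $O(1/L)$ of $\mathcal D_{\nu,n+1}$. The part of it outside $\mathcal D_{\nu,n+1}$ therefore has area $O(1/L)$. The maps $T_{\nu,n}$ are injective and preserve area. Hence the points of $\mathcal D_{\nu,0}$ whose orbit misses $\mathcal D_{\nu,n}$ at some step $n\le N$ have total area $O(N/L)$. If $c_1$ is small, at least half of $\mathcal D_{\nu,0}$ survives all $N$ blocks.

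For each $\nu$, the survivors occupy an area $\gtrsim1/L$ in the variables $(\theta,I)$ at $\sigma=0$. These sets are disjoint, because $|p|<1/2$ on them and the values $LI_\nu(0)$ are at least $2\pi/3$ apart. There are at least $gL/2\pi$ values of $\nu$. Together the survivors form a set $\mathcal S$ in the $(w_1,w_2)$ plane whose area is bounded below by a positive constant. Each of them gains action at least
\[
I_\nu(NL)-I_\nu(0)-\frac1L\ge\frac{gN}{3L}-\frac1L\ge\frac{gN}{4L},
\]
since $N\ge L^{1/2}$ is large.

Consider the initial data in $\mathcal Z$ with $(v_1,v_2)\in\mathcal S$, $v_3>0$ and $-v_3\le x_3\le0$. Their measure equals the area of $\mathcal S$, because $v_3\,dv=dv_1\,dv_2$. They reach the slab by time $1$, and they cross it in time less than $2$, since $w_3>1/2$. Outside the slab $\mu=\sqrt2\,I$ is constant. Decreasing $c_1$ if necessary completes the proof.
\end{proof}

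\subsection{Superposition of scales}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Fix $c_2\in(0,c_1]$. We construct functions $\varphi^{(1)},\varphi^{(2)},\dots$ by induction. At stage $j$, apply Proposition \ref{prop:pulse} with $\varphi_0=\sum_{i<j}\varphi^{(i)}$, a large number $L_j$, and
\[
N_j=\big\lfloor c_2L_j^{3/(2\alpha)-1}\big\rfloor,\qquad \eps_j=1/(N_jL_j).
\]
The exponent $3/(2\alpha)-1$ lies in $(1/2,1]$, so the hypotheses hold once $L_j$ is large. Let $\varphi^{(j)}$ be the resulting function and $\mathcal Z_j$ the resulting set of initial data. We have $L_j^{-3/2}\le(c_2\eps_j)^\alpha$. Also $N_j/L_j\asymp\eps_j^{4\alpha/3-1}$, with constants that depend on $c_2$ but not on $j$.

The field with angle $\sum_{i\le j}\varphi^{(i)}$ is Lipschitz. By Gronwall's inequality there is $\eta_j>0$ with the following property. If the angle is changed by any continuous function of size at most $\eta_j$, supported in $[0,1]$, then every solution with $\eps=\eps_j$ that starts in $\mathcal Z_j$ still has $\mu(3)-\mu(0)\ge c_1N_j/(2L_j)$. At each stage we take $L_j$ so large that $\eps_j\le\eps_{j-1}/2$ and $\sup|\varphi^{(j)}|\le2^{-j}\min_{i<j}\eta_i$.

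The field \eqref{slab} with $\varphi=\sum_j\varphi^{(j)}$ then has both properties in the theorem. Since the $\eps_j$ decrease geometrically,
\[
|\varphi(z+r)-\varphi(z)|\lesssim c_2^\alpha\sum_j\min\big(\eps_j^\alpha,\ |r|\,\eps_j^{\alpha-1}\big)\le C_\alpha\,c_2^\alpha\,|r|^\alpha .
\]
Thus $\|B-b_0\|_{C^\alpha}$ is as small as we wish when $c_2$ is small.
\end{proof}

\section{Discussion}\label{sec:discussion}

Kruskal's theory and its discrete-time counterpart \cite{Kruskal,BHL} produce adiabatic invariants to all orders from infinitely many derivatives. We have located the point at which the oldest of these invariants stops being conserved at all. What remains of Kruskal's construction at that point is the loop integral, which removes the gyro-averaged part of $\dot\mu$. The oscillating part can no longer be removed by a change of variables, because it may resonate with the parallel motion. It is controlled instead by averaging over particles.

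The rigorous results on guiding center motion known to us all require at least a Lipschitz field. Berkowitz and Gardner \cite{BG} justified the asymptotic series for smooth fields. Benettin and Sempio \cite{BS} proved conservation of $\mu$ over exponentially long times for analytic fields, in line with Neishtadt's averaging theorem \cite{Neishtadt}. Boscain and Gerner \cite{BoscainGerner} recently gave a new rigorous derivation of the first-order expansion that includes bounce points. These results apply to every orbit. Ours apply to most orbits, in fields for which even the first-order drifts are undefined.

The exponent $3/4$ also occurs in the theorem of Champagnat and Jabin \cite{CJ} that Newton's equations are well posed for forces in $H^{3/4}\cap L^\infty$. We share their idea of integrating the oscillations of a rough force along trajectories. Their problem contains no fast gyration, we do not use their theorem, and Theorem \ref{thm:example} says nothing about uniqueness. Mollifying at one scale and estimating the error by a structure function follows Constantin, E and Titi \cite{CET}.

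Several other ingredients have physical antecedents. The scale $\delta^{2/3}$ appears in Dupree's resonance broadening theory \cite{Dupree}, and in the work of B\'enisti and Escande on the locality of wave--particle interaction \cite{BE}. The transport of trapped particles by a chirped wave was studied by Hsu and coauthors \cite{Hsu}. The islands in Section \ref{sec:example} are relatives of Chirikov's accelerator modes \cite{Chirikov}. A single slowly chirped wave carries only a vanishing fraction of the particles. The pulse train carries a fixed fraction, in a number of islands proportional to $\delta^{-2/3}$.

Quasilinear theory \cite{Jokipii} predicts that the variance of $\mu$ grows by about $\delta^2$ per gyration. That would put the threshold at $\alpha=1/2$. Theorem \ref{thm:example} shows that this prediction cannot be derived from bounds on the spectrum alone, even for fields that are close to uniform in a H\"older norm. Theorem \ref{thm:main} limits how far coherent or intermittent structures, such as those considered in \cite{Lemoine}, can exceed it. Within the hypotheses of that theorem, an order-one mean change of $\mu$ takes at least a constant times $\delta^{-4/3}$ gyrations.

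We close with four questions that our results leave open.
\begin{enumerate}
\item Does the four-thirds law hold for $\alpha\le1/3$? This range includes the Kolmogorov spectrum.
\item Is $1/2$ the correct threshold for almost every realization of a random three-dimensional field, including for trapped particles that cross the same fluctuations many times?
\item Can a single $C^{3/4}$ field destroy the invariant for all small $\eps$, rather than along a sequence?
\item Does the threshold persist for time-dependent electromagnetic fields, and for fields generated by the particles themselves?
\end{enumerate}

\end{document}
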